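\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bfseries A short proof of the existence and upper semicontinuity of global attractors for a structurally damped supercritical wave equation on $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Ding and Yang proved that the equation $u_{tt}-\Delta u+(-\Delta)^\alpha u_t+u_t+u+g(u)=f(x)$ on $\R^N$, with $\alpha\in(1/2,1)$ and $g$ of growth $p<\frac{N+4\alpha}{(N-4\alpha)^+}$, is well-posed, regularizes its data, and has global attractors that are upper semicontinuous in $\alpha$. We derive their theorem, under the same hypotheses, from two energy estimates. The starting point is that these hypotheses make the potential energy strictly convex. We obtain: (i) well-posedness and smoothing, with better rates as $t\to0$; (ii) a global attractor, which is a single equilibrium and attracts bounded sets exponentially; (iii) independence of this attractor of $\alpha$. No frequency truncation, commutator estimate, tail estimate or asymptotic compactness argument is needed.
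\end{abstract}

\noindent\textbf{Keywords}: Structural damping; supercritical nonlinearity; convex energy; global attractor; upper semicontinuity.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification}: Primary: 35B40, 35B41; Secondary: 35B65, 35L71.

\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{align}
&u_{tt}-\Delta u+(-\Delta)^\alpha u_t+u_t+u+g(u)=f(x),\quad x\in\R^N,\ t>0,\label{eq}\\
&u(0)=u_0,\quad u_t(0)=u_1,\label{ic}
\end{align}
and with the dependence of its longtime dynamics on the dissipative index $\alpha\in(1/2,1)$. The growth exponent $p$ of $g$ is measured against
\[
p^*=\frac{N+2}{(N-2)^+}\qquad\text{and}\qquad p_\alpha=\frac{N+4\alpha}{(N-4\alpha)^+},
\]
where a zero denominator gives $+\infty$. The exponent $p$ is called supercritical if $p>p^*$.

On bounded domains, strong or structural damping is known to compensate for supercritical growth. Kalantarov and Zelik \cite{KZ} proved this in dimension three by estimating the difference of two solutions in a norm weaker than the energy norm. Chueshov \cite{Ch1,Ch2} treated Kirchhoff models with structural and strong nonlinear damping. Yang, Ding and Li \cite{YDL} obtained smoothing and attractors for the structurally damped Kirchhoff equation in the range $1\le p<p_\alpha$.

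On $\R^N$ the Sobolev embeddings are not compact. A standard substitute is Wang's method \cite{Wang}, in which solutions are shown to be eventually small outside a large ball. See \cite{BP,CPS,YD} for strongly damped equations of at most critical growth, and \cite{Sav} for fractional damping and solutions of infinite energy. The supercritical problem \eqref{eq}--\eqref{ic} was solved by Chen, Ding and Yang \cite{CDY}. They construct solutions by a double frequency truncation, a fixed point argument and higher order estimates. They obtain asymptotic compactness from tail estimates, where the nonlocal damping calls for the Kenig--Ponce--Vega commutator inequality. Finally they compare the flows for different $\alpha$ and apply an abstract criterion for upper semicontinuity. We know of no other proof of their theorem.

Our proof rests on two observations. First, it is assumed in \cite{CDY} that $g'\ge-C_0$ with $C_0<1$. Hence the potential energy is strictly convex and there is exactly one equilibrium $u_*$, which does not depend on $\alpha$. We put $u_*$ into the Galerkin spaces and measure the energy from it. The a priori estimate that produces a solution then also shows that the solution converges exponentially to $u_*$, and this settles all questions about attractors. Second, a translate of a solution in time or space solves the same equation, with $f$ translated. So the inequality that gives uniqueness, applied to difference quotients, also gives all the smoothing estimates.

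In this way we prove the three parts of the result of \cite{CDY} (Theorems 2.6, 3.4 and 4.2 there) for all $N\ge1$ and $1\le p<p_\alpha$, in the following sharper form:

(i) problem \eqref{eq}--\eqref{ic} is well-posed in the energy space, and $(u,u_t)(t)\in H^{1+\alpha}\times H^\alpha$ for $t>0$ (Theorem \ref{T1});

(ii) the global attractor $\cA_\alpha$ exists, equals $\{(u_*,0)\}$, and attracts bounded sets at an explicit exponential rate (Theorem \ref{T2});

(iii) the map $\alpha\mapsto\cA_\alpha$ is constant, and in particular upper semicontinuous (Theorem \ref{T3}).

The individual tools are known. The multiplier in Lemma \ref{L2}, the weighted Cauchy--Schwarz inequality used with it, and the use of a time weight to regularize $u_t$ follow Kalantarov and Zelik \cite[Section 2]{KZ}; fractional versions are used in \cite{YDL,CDY}. Perturbing the energy by a cross term is classical \cite{HZ}, and so is convergence to a minimizer for damped motion in a convex potential \cite{Al}. The Galerkin argument is that of Lions \cite{Li}. Difference quotients are Nirenberg's method, and Savostianov and Zelik \cite{SZ} combined spatial differences with a lower bound on $g'$ for a fractionally damped equation. Our contribution is to notice that the hypotheses of \cite{CDY} force a one-point attractor, and to reduce the whole theorem to two estimates. Only textbook facts, such as the Sobolev and Rellich theorems, are used without proof.

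Section \ref{S2} contains the two estimates and the proof of (i). Statements (ii) and (iii) are deduced in Sections \ref{S3} and \ref{S4}.

\section{Well-posedness}\label{S2}

All function spaces are over $\R^N$, and $\R^+=[0,\infty)$. We write $\|\cdot\|_q$ for the norm of $L^q$, $\|\cdot\|=\|\cdot\|_2$, and $(\cdot,\cdot)$ for the $L^2$ product and the dualities that extend it. With $\langle\xi\rangle^2=1+|\xi|^2$, we set $\|\phi\|_{H^s}=\|\langle\xi\rangle^s\hat\phi\|$. The phase spaces are
\[
V=H^1\cap L^{p+1},\qquad \cH=V\times L^2,\qquad \cH_{-\alpha}=H^\alpha\times H^{-\alpha},
\]
where $\|\phi\|_V^2=\|\phi\|_{H^1}^2+\|\phi\|_{p+1}^2$. The space $V$ is separable and reflexive, and $C_c^\infty$ is dense in it. Put $d_0=0$ if $p\le p^*$, in which case $V=H^1$, and $d_0=1$ otherwise. The following is Assumption 2.4 of \cite{CDY}, with its two cases written as one.

\begin{ass}\label{A}
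(i) $g\in C^1(\R)$, $g(0)=0$, and
\[
d_0C_1|s|^{p-1}-C_0\le g'(s)\le C_2(1+|s|^{p-1}),\qquad s\in\R,
\]
where $1\le p<p_\alpha$, $C_1,C_2>0$ and $0<C_0<1$.

(ii) $f\in L^2$ and $\|(u_0,u_1)\|_{\cH}\le R_0$.
\end{ass}

Positive constants $c,C$ depend only on $N,p,C_0,C_1,C_2$. Constants $K_0$ may also depend on $R_0$ and $\|f\|$, and constants $K$ may in addition depend on $\alpha$.

Set
\[
m=1-C_0\in(0,1),\qquad A=m-\Delta,\qquad B=1+(-\Delta)^\alpha,\qquad h(s)=g(s)+C_0s.
\]
Then $h'\ge0$, and \eqref{eq} becomes
\begin{equation}\label{eq2}
u_{tt}+Bu_t+Au+h(u)=f.
\end{equation}

\begin{rmk}
We shall use three elementary facts.

(a) The symbol of $A$ lies between $m\langle\xi\rangle^2$ and $\langle\xi\rangle^2$. The symbol of $B$ lies between $\langle\xi\rangle^{2\alpha}$ and $2\langle\xi\rangle^{2\alpha}$.

(b) Let $\sigma=N(\frac12-\frac1{p+1})$, so that $H^\sigma\hookrightarrow L^{p+1}$. The condition $p<p_\alpha$ is equivalent to $\sigma<2\alpha$. Thus $H^{2\alpha}\hookrightarrow V$ and $V'\hookrightarrow H^{-2\alpha}$, and for every $\eta>0$,
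\begin{equation}\label{interp}
\|\phi\|_{p+1}^2\le\eta\|\phi\|_{H^{2\alpha}}^2+C_{\eta,\alpha}\|\phi\|^2.
\end{equation}

(c) For $a,b\in\R$,
\begin{equation}\label{mean}
cd_0(|a|+|b|)^{p-1}\le\int_0^1(1-\theta)h'(a+\theta b)\,d\theta\le\int_0^1h'(a+\theta b)\,d\theta\le C+C(|a|+|b|)^{p-1}.
\end{equation}
For the first inequality, note that $\int_0^1(1-\theta)|a+\theta b|^{p-1}d\theta$ is homogeneous of degree $p-1$ in $(a,b)$, and is continuous and positive on $|a|+|b|=1$.
\end{rmk}

By a \emph{solution} we mean a distributional solution with $(u,u_t)\in C_w(\R^+;\cH)$, where $C_w$ denotes weak continuity. Such a pair is bounded in $\cH$ on bounded time intervals. The potential energy is
\[
J(\phi)=\frac12(A\phi,\phi)+\int_{\R^N}\int_0^{\phi(x)}h(s)\,ds\,dx-(f,\phi),\qquad\phi\in V.
\]
It does not involve $\alpha$.

\begin{lem}[The equilibrium]\label{L1}
The derivative $J':V\to V'$, $J'(\phi)=A\phi+h(\phi)-f$, is Lipschitz on bounded sets and weakly sequentially continuous, and
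\begin{equation}\label{convex}
J(\phi+w)-J(\phi)-(J'(\phi),w)\ge\frac m2\|w\|_{H^1}^2+cd_0\|w\|_{p+1}^{p+1},\qquad\phi,w\in V.
\end{equation}
There is exactly one $u_*\in V$ with $J'(u_*)=0$, and $\|u_*\|_{H^1}^2+d_0\|u_*\|_{p+1}^{p+1}\le C\|f\|^2$.
\end{lem}

\begin{proof}
The differentiability of $J$ and the Lipschitz property follow from the upper bound in \eqref{mean} and H\"older's inequality. Let $\phi_n\rightharpoonup\phi$ in $V$. By Rellich's theorem and the bound in $L^{p+1}$, we have $\phi_n\to\phi$ in $L^p_{\rm loc}$. So $h(\phi_n)\to h(\phi)$ in $L^1_{\rm loc}$. Being bounded in $V'$, this sequence converges weakly in $V'$.

Taylor's formula and the lower bound in \eqref{mean} give \eqref{convex}. Thus $J$ is continuous and convex, and the case $\phi=0$ reads
\[
J(w)\ge\frac m2\|w\|_{H^1}^2+cd_0\|w\|_{p+1}^{p+1}-\|f\|\|w\|.
\]
So $J$ is coercive and has a minimizer $u_*$. The stated bound follows from $J(u_*)\le J(0)=0$. By \eqref{convex}, every zero of $J'$ is a strict global minimizer, so there is only one.
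\end{proof}

For a function $z(t)$, define
\[
Q=\|B^{-1/2}z_t\|^2+(z_t,z)+\tfrac12\|B^{1/2}z\|^2+(AB^{-1}z,z).
\]
Since $|(z_t,z)|\le\frac34\|B^{-1/2}z_t\|^2+\frac13\|B^{1/2}z\|^2$ and $1-\alpha\le\alpha$, we have
\begin{equation}\label{equiv}
\tfrac18\|(z,z_t)\|_{\cH_{-\alpha}}^2\le Q\le3\|(z,z_t)\|_{\cH_{-\alpha}}^2.
\end{equation}

\begin{lem}[Difference estimate]\label{L2}
Let $u$ and $v$ be solutions of \eqref{eq2} with right-hand sides $f$ and $f+F$ in $L^2$, and suppose that $\|u\|_{p+1},\|v\|_{p+1}\le M$ on $[0,T]$. Then, for $z=v-u$, the function $Q$ is absolutely continuous on $[0,T]$ and
\begin{equation}\label{diff}
Q'+\frac m2\big(\|z_t\|^2+\|z\|_{H^1}^2\big)+cd_0\int|u|^{p-1}z^2dx\le C_{M,\alpha}\|z_t\|_{H^{-2\alpha}}^2+C\|F\|_{H^{-1}}^2.
\end{equation}
\end{lem}

\begin{proof}
We have $z_{tt}+Bz_t+Az+Wz=F$, where $W=\int_0^1h'(u+\theta z)\,d\theta\ge0$. Put $y=B^{-1}z_t$, so that
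\[
\|y\|_{H^1}\le\|y\|_{H^{2\alpha}}\le\|z_t\|,\qquad\|y\|\le\|z_t\|_{H^{-2\alpha}}.
\]
Multiplying the equation by $2y+z$ gives
\begin{equation}\label{ident}
Q'+\|z_t\|^2+(Az,z)+\int Wz^2dx=-2\int Wzy\,dx+(F,2y+z).
\end{equation}
To justify this, mollify the equation in $x$. The mollified $z$ belongs to $W^{2,\infty}(0,T;H^k)$ for all $k$, so the computation is valid for it, with the mollification of $F-Wz$ as source. On $[0,T]$ the function $F-Wz=F-h(v)+h(u)$ is bounded in $V'$, and $2y+z$ is bounded in $V$. Mollifiers converge strongly to the identity on $V$. Dominated convergence therefore gives \eqref{ident} integrated between any two times.

Since $W\ge0$, we have $2|\int Wzy\,dx|\le\frac12\int Wz^2dx+2\int Wy^2dx$. By \eqref{mean}, H\"older's inequality and \eqref{interp},
\[
2\int Wy^2dx\le C\|y\|^2+CM^{p-1}\|y\|_{p+1}^2\le\tfrac14\|z_t\|^2+C_{M,\alpha}\|z_t\|_{H^{-2\alpha}}^2.
\]
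Moreover,
\[
|(F,2y+z)|\le\tfrac14\|z_t\|^2+\tfrac m2\|z\|_{H^1}^2+C\|F\|_{H^{-1}}^2.
\]
Insert these bounds into \eqref{ident}, and use $(Az,z)\ge m\|z\|_{H^1}^2$ and $W\ge cd_0|u|^{p-1}$.
\end{proof}

\begin{theorem}\label{T1}
Let $\alpha\in(1/2,1)$ and let Assumption \ref{A} hold. Put
\[
\kappa=\frac m{3(p+1)},\qquad\nu=\frac\alpha{1-\alpha},\qquad C(\alpha)=\Big(\frac{24\nu}m\Big)^\nu.
\]
Then \eqref{eq}--\eqref{ic} has exactly one solution. It satisfies $(u,u_t)\in L^\infty(\R^+;\cH)\cap C_w(\R^+;\cH)$ and the following estimates.

\noindent(i) (Convergence and dissipativity) For $t\ge0$,
\begin{gather}
\|(u(t)-u_*,u_t(t))\|_{\cH}^2\le K_0e^{-\kappa t},\qquad\int_0^\infty\|u_t\|_{H^\alpha}^2d\tau\le K_0,\label{decay}\\
\|(u,u_t)(t)\|_{\cH}^2\le K_0e^{-\kappa t}+C\|f\|^2,\qquad\|u_*\|_{H^2}\le C\|f\|.\label{diss}
\end{gather}

\noindent(ii) (Smoothing) For $t>0$,
\begin{gather}
\|(u_t,u_{tt})(t)\|_{\cH_{-\alpha}}^2+\int_t^{t+1}\Big(\|u_t\|_{H^1}^2+\|u_{tt}\|^2+d_0\int|u|^{p-1}u_t^2\,dx\Big)d\tau\le K(1+t^{-1}),\label{smt}\\
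\|u(t)\|_{H^{1+\alpha}}^2+\int_t^{t+1}\|u\|_{H^2}^2d\tau\le KC(\alpha)(1+t^{-\nu}).\label{smx}
\end{gather}

\noindent(iii) (Stability and quasi-stability in $\cH_{-\alpha}$) Let $v$ be a second solution of \eqref{eq}, with $\|(v,v_t)(0)\|_{\cH}\le R_0$, and let $z=v-u$. For $t\ge0$,
\begin{align}
\|(z,z_t)(t)\|_{\cH_{-\alpha}}^2&\le24e^{Kt}\|(z,z_t)(0)\|_{\cH_{-\alpha}}^2,\label{lip}\\
\|(z,z_t)(t)\|_{\cH_{-\alpha}}^2&\le24e^{-\kappa t}\|(z,z_t)(0)\|_{\cH_{-\alpha}}^2+K\int_0^te^{-\kappa(t-\tau)}\|z_t(\tau)\|_{H^{-2\alpha}}^2d\tau.\label{quasi}
\end{align}
\end{theorem}

\begin{proof}
\emph{Step 1: the energy estimate.} Choose finite-dimensional subspaces $V_1\subset V_2\subset\cdots$ of $V$ with dense union and with $u_0,u_*\in V_1$. Let $u^n(t)\in V_n$ solve
\begin{equation}\label{gal}
(u^n_{tt}+Bu^n_t+J'(u^n),\phi)=0\qquad\text{for all }\phi\in V_n,
\end{equation}
where $u^n(0)=u_0$ and $u^n_t(0)$ is the $L^2$-orthogonal projection of $u_1$ onto $V_n$. By Lemma \ref{L1} this is an ordinary differential system with locally Lipschitz nonlinearity. Put $w=u^n-u_*\in V_n$ and
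\[
E=\tfrac12\|u^n_t\|^2+J(u^n)-J(u_*),\qquad L=2E+(u^n_t,w)+\tfrac12(Bw,w).
\]
Applying \eqref{convex} at $u_*$ and at $u^n$, we get
\begin{equation}\label{two}
\frac m2\|w\|_{H^1}^2+cd_0\|w\|_{p+1}^{p+1}\le J(u^n)-J(u_*)\le(J'(u^n),w).
\end{equation}
The first inequality and $\|w\|^2\le(Bw,w)\le2\|w\|_{H^1}^2$ give $0\le E\le L\le6E/m$. Take $\phi=u^n_t$ and $\phi=w$ in \eqref{gal}. By the second inequality in \eqref{two},
\[
E'=-(Bu^n_t,u^n_t),\qquad L'=-2(Bu^n_t,u^n_t)+\|u^n_t\|^2-(J'(u^n),w)\le-E\le-\frac m6L.
\]
Since $E(0)\le K_0$, the function $u^n$ exists for all $t\ge0$, and
\[
E(t)\le K_0e^{-mt/6},\qquad\int_0^\infty\|u^n_t\|_{H^\alpha}^2d\tau\le K_0.
\]
By \eqref{two}, and because $\kappa=\frac m6\cdot\frac2{p+1}\le\frac m6$, the estimates \eqref{decay} hold for $u^n$, uniformly in $n$.

\emph{Step 2: existence.} The functions $u^n$ are uniformly bounded in $V$ and uniformly Lipschitz in time with values in $L^2$. Take a subsequence that converges weakly at all rational times. By equicontinuity, $u^n(t)\rightharpoonup u(t)$ in $V$ for every $t\ge0$, and $u\in C_w(\R^+;V)$. For $\phi\in V_k$ and $n\ge k$,
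\[
(u^n_t(t),\phi)=(u_1,\phi)-(B(u^n(t)-u_0),\phi)-\int_0^t(J'(u^n),\phi)\,d\tau.
\]
By Lemma \ref{L1} and dominated convergence, the right side tends to the same expression with $u$ in place of $u^n$, which is continuous in $t$. Hence $u^n_t(t)$ converges weakly in $L^2$ for every $t$, and the limit is weakly continuous in $t$. Passing to the limit in $u^n(t)=u_0+\int_0^tu^n_t\,d\tau$ identifies this limit as $u_t(t)$. So the displayed identity holds for $u$, and by density for all $\phi\in V$. Thus $u$ solves \eqref{eq}--\eqref{ic}. Weak lower semicontinuity and Fatou's lemma give \eqref{decay}.

\emph{Step 3: uniqueness and stability.} Apply Lemma \ref{L2} with $F=0$ to any two solutions on $[0,T]$. By \eqref{equiv},
\[
Q'+\frac m6Q\le C_{M,\alpha}\|z_t\|_{H^{-2\alpha}}^2\le8C_{M,\alpha}Q.
\]
Gronwall's lemma gives uniqueness. Consequently every solution with data of norm at most $R_0$ satisfies \eqref{decay}, and we may take $M=K_0$ for all $T$. The same two inequalities now give \eqref{quasi} and \eqref{lip}.

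\emph{Step 4: smoothing.} For $\delta>0$, let $z$ be one of the quotients
\[
\frac{u(x,t+\delta)-u(x,t)}\delta,\qquad\frac{u(x+\delta e_j,t)-u(x,t)}\delta\quad(1\le j\le N).
\]
Apply Lemma \ref{L2} to $u$ and its translate, and divide by $\delta^2$. Then \eqref{diff} holds for $z$, where $F=0$ for the time quotient and $F=\delta^{-1}(f(\cdot+\delta e_j)-f)$ for a space quotient. In both cases $\|F\|_{H^{-1}}\le\|f\|$.

For the stationary solution $u_*$ we have $z_t=0$ and $Q'=0$, so \eqref{diff} gives $\|z\|_{H^1}\le C\|f\|$. Letting $\delta\to0$ and using Lemma \ref{L1}, we get $\|u_*\|_{H^2}\le C\|f\|$. Together with \eqref{decay} and $H^2\hookrightarrow V$, this proves \eqref{diss}.

Now let $u$ be general. By \eqref{decay}, $u_t$ and $\nabla u$ are bounded in $L^2$ on $\R^+$. Their time derivatives are bounded in $H^{-2\alpha}$, because $u_{tt}=-Bu_t-J'(u)$ and $2\alpha\ge1$. A difference quotient is an average of translates of the corresponding derivative, so
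\[
\|z(t)\|+\|z_t(t)\|_{H^{-2\alpha}}\le K\qquad\text{for all }t\ge0,\ \delta>0.
\]
From \eqref{diff}, \eqref{equiv} and $\|z_t\|_{H^{-\alpha}}^2\le\|z_t\|\|z_t\|_{H^{-2\alpha}}$ we deduce
\begin{equation}\label{dq}
Q'+\frac m2\big(\|z_t\|^2+\|z\|_{H^1}^2\big)+cd_0\int|u|^{p-1}z^2dx\le K,\qquad Q\le3\|z\|_{H^\alpha}^2+K\|z_t\|.
\end{equation}
Let $\beta\ge2$ and $0<t\le1$. Then $K\beta t^{\beta-1}\|z_t\|\le\frac m2t^\beta\|z_t\|^2+\frac{K^2\beta^2}{2m}$, and so
\begin{equation}\label{weight}
(t^\beta Q)'\le K\beta^2+3\beta t^{\beta-1}\|z\|_{H^\alpha}^2-\frac m2t^\beta\|z\|_{H^1}^2.
\end{equation}

For the time quotient take $\beta=2$. By \eqref{decay} and Jensen's inequality, $\int_0^\infty\|z\|_{H^\alpha}^2d\tau\le K_0$. Integrating \eqref{weight} gives $t^2Q(t)\le Kt$, that is, $Q(t)\le Kt^{-1}$.

For a space quotient take $\beta=\nu+1$, so that $\beta-1=\alpha\beta$. The last two terms of \eqref{weight} then equal
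\[
\int\Big(3\beta X^\alpha-\frac m2X\Big)|\hat z|^2d\xi,\qquad X=t^\beta\langle\xi\rangle^2.
\]
The bracket is positive only if $X^{1-\alpha}<6\beta/m$, so it is at most $3\beta(6\beta/m)^\nu$. Since $\nu>1$, we have $\beta\le2\nu$ and $\beta\le2^\nu$. Recalling that $\|z\|\le K$, we find $(t^\beta Q)'\le KC(\alpha)$. Hence $Q(t)\le KC(\alpha)t^{-\nu}$.

For $t>1$, run the same argument from the initial time $t-1$; all the bounds used are uniform in time. Then integrate the first inequality of \eqref{dq} over $(t,t+1)$. For every $t>0$, the quantity
\[
\|(z,z_t)(t)\|_{\cH_{-\alpha}}^2+\int_t^{t+1}\Big(\|z\|_{H^1}^2+\|z_t\|^2+d_0\int|u|^{p-1}z^2dx\Big)d\tau
\]
is thus at most $K(1+t^{-1})$ for the time quotient, and at most $KC(\alpha)(1+t^{-\nu})$ for a space quotient.

Finally let $\delta\to0$. By Lemma \ref{L1}, $u_{tt}=-Bu_t-J'(u)$ is weakly continuous in $H^{-2\alpha}$. So at each time $(z,z_t)$ converges weakly in $L^2\times H^{-2\alpha}$ to $(u_t,u_{tt})$, or to $(\partial_ju,\partial_ju_t)$, respectively. Each of the quadratic forms above is convex and lower semicontinuous on that space, with values in $[0,\infty]$, and hence weakly lower semicontinuous. Fatou's lemma in $\tau$ gives \eqref{smt} and, after summation over $j$, \eqref{smx}.
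\end{proof}

\begin{rmk}
(i) Theorem \ref{T1} contains \cite[Theorem 2.6]{CDY}. The time factors there are $1+t^{-2}$ and $1+(t-a/2)^{-1/(1-\alpha)}$, with $t>a/2>0$. Ours are at most twice these, and $C(\alpha)$ has the same form. The quasi-stability estimate in \cite{CDY} has the larger integrand $\|(z,z_t)\|_{L^2\times H^{-2\alpha}}^2$. It is printed without a constant before the integral. We read this as a misprint, since the differential inequality from which it is derived there carries such a constant.

(ii) The constants $K$ depend on $\alpha$ only through \eqref{interp}. They are therefore uniform for $\alpha\in[\gamma,1)$ whenever $1/2<\gamma<1$ and $p<p_\gamma$.
\end{rmk}

By Theorem \ref{T1}, the maps $S^\alpha(t)(u_0,u_1)=(u(t),u_t(t))$ form a semigroup on $\cH$. For $t>0$ they are H\"older continuous on bounded subsets of $\cH$. This follows from \eqref{smt}--\eqref{lip} and the interpolation inequalities
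\[
\|z\|_V\le C\|z\|_{H^{2\alpha}}\le C\|z\|_{H^\alpha}^{1-\alpha}\|z\|_{H^{1+\alpha}}^\alpha,\qquad\|z_t\|^2\le\|z_t\|_{H^{-\alpha}}\|z_t\|_{H^\alpha}.
\]

\section{Global attractor}\label{S3}

Write $\dist_{\cH}(X,Y)=\sup_{x\in X}\inf_{y\in Y}\|x-y\|_{\cH}$. A global attractor is a compact set $\cA\subset\cH$ such that $S^\alpha(t)\cA=\cA$ for $t\ge0$, and $\dist_{\cH}(S^\alpha(t)\mathcal B,\cA)\to0$ as $t\to\infty$ for every bounded $\mathcal B\subset\cH$. There is at most one such set.

\begin{theorem}\label{T2}
Let $\alpha\in(1/2,1)$ and let Assumption \ref{A} hold. Then $S^\alpha(t)$ has the global attractor
\[
\cA_\alpha=\{(u_*,0)\}
\]
in $\cH$, where $u_*\in H^2$ is the unique solution in $V$ of $-\Delta u+u+g(u)=f$. If $\mathcal B$ lies in the ball of radius $R_0$ about the origin of $\cH$, then
\begin{equation}\label{attr}
\dist_{\cH}(S^\alpha(t)\mathcal B,\cA_\alpha)\le K_0e^{-\kappa t/2},\qquad t\ge0,
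\end{equation}
with $K_0$ and $\kappa$ independent of $\alpha$.
\end{theorem}

\begin{proof}
A one-point set is compact. This one is invariant, because $u_*$ is a stationary solution and solutions are unique. The attraction property \eqref{attr} is the first estimate in \eqref{decay}.
\end{proof}

\section{Upper semicontinuity of the global attractors}\label{S4}

\begin{theorem}\label{T3}
Let $\alpha_0\in(1/2,1)$ and let Assumption \ref{A} hold with $1\le p<p_{\alpha_0}$. Then $I=\{\alpha\in(1/2,1):p<p_\alpha\}$ is an open interval containing $\alpha_0$, and $\cA_\alpha=\cA_{\alpha_0}$ for all $\alpha\in I$. In particular,
\[
\lim_{\alpha\to\alpha_0}\dist_{\cH}(\cA_\alpha,\cA_{\alpha_0})=0.
\]
\end{theorem}

\begin{proof}
Since $p<p_\alpha$ means $\sigma<2\alpha$, we have $I=(\max\{1/2,\sigma/2\},1)$. Theorem \ref{T2} applies to every $\alpha\in I$, and $u_*$ does not depend on $\alpha$.
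\end{proof}

\begin{rmk}
The proofs of Theorems \ref{T2} and \ref{T3} depend on the hypothesis $C_0<1$ of \cite{CDY}, through \eqref{two}. We make no claim about nonconvex potential energies. They lie outside the theorem of \cite{CDY}, and for them the tail estimates of that paper remain of interest.
\end{rmk}

\end{document}
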